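\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\dd{d^{1,1}}
\newcommand\ep{\varepsilon}
\newcommand\N{{\mathcal N}}
\newcommand\tP{\tilde P}

\begin{document}
\title[Extension and resolution of strong KT metrics]{Extension and resolution of singular strong K\"ahler with torsion metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strong K\"ahler with torsion (strong KT) metric on the regular part of a normal complex space with isolated singularities, of dimension at least three, can be modified near the singular points so as to extend to a resolution. Nothing is assumed on the type of the singularities or on the growth of the metric. In dimension two there is exactly one obstruction at each point. We also give a necessary and sufficient condition for the extension of a strong KT metric across a compact analytic set of codimension at least two, and we resolve strong KT orbifolds with arbitrary compact singular set. The proofs use a regularization theorem for positive $\partial\overline\partial$-closed currents on Hermitian manifolds.
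\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a complex manifold of dimension $n$. A Hermitian metric on $M$ with fundamental form $F$ is called {\em strong KT}, or {\em pluriclosed}, if $\partial\overline\partial F=0$. This means that the torsion $3$-form of its Bismut connection \cite{Bi} is closed. Every compact complex surface carries such a metric \cite{Ga}. In higher dimension their existence is a real restriction, and one would like to know how it behaves under bimeromorphic operations.

Fino and Tomassini \cite{FT} showed that the strong KT condition survives blow-ups along compact submanifolds, and they proved two results on singular metrics. The first \cite[Theorem 4.3]{FT} is an analogue of a theorem of Miyaoka \cite{Mi}: if $M\setminus\{p\}$ is strong KT, then so is $M$. The second \cite[Theorem 5.4]{FT} gives a strong KT resolution of a strong KT orbifold. There the singularities are isolated quotient singularities, and the metric is smooth in the uniformizing charts. Modifications of strong KT and related manifolds were studied further by Alessandrini \cite{Al}. Chiose \cite{Ch1} proved that a strong KT manifold in the Fujiki class $\mathcal C$ is K\"ahler, so the condition is not preserved by blow-downs in general.

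Our main result treats all isolated singularities and all metrics.

\smallskip
\noindent{\bf Theorem \ref{main}} {\em Let $X$ be a normal complex space of dimension $n\geq3$ with isolated singularities. Every strong KT metric $F$ on the regular part of $X$ coincides, outside an arbitrarily small neighbourhood of the singular points, with a strong KT metric on some resolution of $X$. For $n=2$ the same holds if and only if the integral of $d^cF$ over each link is zero.}

\smallskip
\noindent In particular, for $n\geq3$ the regular part of $X$ is strong KT if and only if some resolution of $X$, biholomorphic over the regular part, is strong KT.

When the ambient space is a manifold, we determine exactly when no blow-up is needed. Denote by $F^0$ the extension of $F$ by zero, as a current.

\smallskip
\noindent{\bf Theorem \ref{criterion}} {\em Let $Z\subset M$ be a compact analytic set of codimension at least two, and let $F$ be a strong KT metric on $M\setminus Z$. Then $F$ extends to $M$ after a modification in an arbitrarily small neighbourhood of $Z$ if and only if $\partial\overline\partial F^0=0$ and the Aeppli class of $F^0$ is positive on the non-zero closed positive currents of bi-dimension $(1,1)$ supported in $Z$.}

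\smallskip
\noindent Along the same lines, we show that compact sets of zero area are always removable for $n\geq3$ (Theorem \ref{area}), and that the strong KT condition descends under the blow-down to a curve whose conormal bundle is not ample (Corollary \ref{down}). For orbifolds we allow singular sets of any dimension.

\smallskip
\noindent{\bf Theorem \ref{orbifold}} {\em Every strong KT orbifold with compact singular set has a strong KT resolution.}

\smallskip
For K\"ahler metrics such questions are handled by regularizing plurisubharmonic potentials and taking maxima. The potential of a strong KT metric is a $1$-form, so neither operation is available. In Section \ref{sec:reg} we regularize the $1$-form by means of the Chern connection. This follows Demailly's idea for closed currents \cite{De3}; for regularization on compact K\"ahler manifolds see also \cite{DS}. In Sections \ref{sec:ext} and \ref{sec:orb} we combine it with the duality method of Harvey and Lawson \cite{HL}, which replaces the gluing of potentials of \cite[Proposition 3.3]{DP}.

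In Section \ref{sec:iso} the resolution is constructed from the metric. We compare the singularities of $F$ with those of quasi-plurisubharmonic functions on all resolutions at once, in the spirit of \cite{BdFF}. The key estimate is a local version of the orthogonality property of \cite{BDPP}, which Tosatti \cite{To} has recently established on compact K\"ahler manifolds. Its proof adapts the method of Chiose \cite{Ch2} and Popovici \cite{Po} to a Dirichlet problem for forms which are not closed. The closest result we know is due to Dinh, Nguyen and Nguy\^en \cite{DNN}. On a compact K\"ahler manifold they attach to a positive pluriclosed $(1,1)$-current a closed one in the same class with larger Lelong numbers. Here we need the opposite inequality, in a local setting.

The examples of Section \ref{sec:ex} show that the obstructions do occur, and that Theorem \ref{main} fails for curves in threefolds. We do not know whether it holds for non-isolated sets of codimension at least three.

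\section{Regularization of pluriclosed currents}\label{sec:reg}
We first fix the notation. Throughout, $n\geq2$ and $d^c=\frac1{2\pi i}(\partial-\overline\partial)$. We identify a Hermitian metric with its fundamental form. For a real $1$-form or current $\lambda$, let $\dd\lambda$ be the $(1,1)$-part of $d\lambda$. A real $(1,1)$-current $S$ is {\em pluriclosed} if $dd^cS=0$. Its {\em Aeppli class} $\{S\}$ is its class modulo the image of $\dd$. This class contains a smooth form $\alpha$, unique up to $\dd$ of a smooth form.

A {\em positive cycle} will be a closed positive current $T$ of bi-dimension $(1,1)$ with compact support. We put $\{S\}\cdot T=\langle T,\alpha\rangle$. We shall use the following known facts.
\begin{enumerate}
\item[(A)] If $S$ is positive and pluriclosed in an open set of $\C^n$, with trace measure $\|S\|$, then $r^{2-2n}\|S\|(B(x,r))$ increases with $r$ \cite{Sk}. Its normalized limit as $r\to0$ is the Lelong number $\nu(S,x)$.
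\item[(B)] Let $S$ be positive and pluriclosed outside an analytic set $Z$. If $S$ has locally finite mass near $Z$, then its trivial extension $S^0$ is such that $-dd^cS^0$ is a closed positive current supported in $Z$ \cite{DEE}. The mass is always locally finite if $Z$ has codimension at least two \cite{AB1}.
\item[(C)] If $\mu$ is a proper modification and $S$ is positive and pluriclosed, there is a unique positive pluriclosed current $\mu^*S$ in the class $\mu^*\{S\}$ with $\mu_*\mu^*S=S$ \cite[Theorem 3]{AB2}. A positive pluriclosed $(1,1)$-current supported in a compact divisor is a non-negative combination of its components \cite{Ba}.
\item[(D)] On a compact K\"ahler manifold, Aeppli classes are identified with classes in $H^{1,1}$. Such a class is nef (K\"ahler) if it is non-negative (positive) on all non-zero positive cycles \cite{DP}.
\end{enumerate}

\begin{theorem}\label{reg}
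Let $S$ be a positive pluriclosed $(1,1)$-current on a Hermitian manifold $(M,\omega)$, with $S\geq\gamma$ for a continuous form $\gamma$. Let $U$ be a neighbourhood of a compact set $K$. Then $S=\alpha+\dd\lambda$, where $\lambda$ has compact support in $U$ and $\alpha$ is smooth near $K$ and wherever $S$ is smooth. Moreover, there are smooth $1$-forms $\lambda_\ep$ with compact support in $U$ such that the forms $S_\ep=\alpha+\dd\lambda_\ep$ satisfy:
\begin{enumerate}
\item[i)] $S_\ep\to S$ locally uniformly on the open set where $S$ is smooth;
\item[ii)] $S_\ep\geq\gamma-e_\ep\,\omega$ on a fixed neighbourhood of $K$, where the functions $e_\ep$ are uniformly bounded and $\limsup_{\ep\to0}e_\ep(x)\leq C\nu(S,x)$ for a constant $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em The potential.} Put $L=dd^c$ on $(1,1)$-forms. As in \cite{Ba,FT}, we use the elliptic operator $\Box=(\dd(\dd)^*)^2+L^*L$ of order four. It commutes with $L^*L$. Let $G$ be a properly supported parametrix. Since $LS=0$, the current $\Box(L^*LGS)=L^*L\Box GS$ is smooth, hence so is $L^*LGS$. Therefore $S-\dd\lambda_0$ is smooth, where
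$$\lambda_0=(\dd)^*\dd(\dd)^*GS .$$
Let $\lambda$ be the product of $\lambda_0$ with a cut-off function supported in $U$ and equal to $1$ near $K$, and let $\alpha=S-\dd\lambda$.

The form $\lambda$ is obtained from $S$ by a pseudodifferential operator of order $-1$. So it is smooth wherever $S$ is, and $|\lambda(x)|\leq C\int d(x,y)^{1-2n}d\sigma(y)$, where $\sigma$ is the restriction of $\|S\|$ to a compact set. Consequently
\begin{equation}\label{morrey}
m_\ep(x):=\ep^{1-2n}\int_{B(x,\ep)}|\lambda|\leq C\sum_{j\geq0}2^{-j}\,\frac{\sigma(B(x,2^j\ep))}{(2^j\ep)^{2n-2}} .
\end{equation}
By (A) and dominated convergence, the functions $m_\ep$ are uniformly bounded and $\limsup m_\ep(x)\leq C\nu(S,x)$.

{\em The smoothing.} Let $\Phi(x,w)=\exp_xw$ be the Riemannian exponential map. For a vector field $\xi$, let $\xi^h$ be its horizontal lift to $TM$ for the Chern connection. Let $\rho_\ep(w)=\ep^{-2n}\rho(|w|/\ep)$ be a standard smoothing kernel on the fibres. Define
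$$\lambda_\ep(\xi)(x)=\int_{T_xM}(\Phi^*\lambda)(\xi^h)\,\rho_\ep\,dw .$$
For small $\ep$ this is a smooth form with compact support in $U$. It tends to $\lambda$ in ${\mathcal C}^\infty$ where $\lambda$ is smooth, which gives i). Parallel transport preserves $\rho_\ep\,dw$, so
\begin{equation}\label{dlambda}
d\lambda_\ep(\xi,\zeta)=\int(\Phi^*d\lambda)(\xi^h,\zeta^h)\rho_\ep\,dw+\int(\Phi^*\lambda)\big([\xi^h,\zeta^h]-[\xi,\zeta]^h\big)\rho_\ep\,dw .
\end{equation}
This holds for smooth $\lambda$ by Cartan's formula, and for our $\lambda$ by continuity.

Take $\zeta=J\xi$ and $|\xi|=1$. The vector in the last integral is given by the curvature applied to $w$. It is $O(|w|)$, so that integral is $O(m_\ep(x))$.

In holomorphic coordinates we have $\Phi(x,w)=x+w+O(|w|^2)$ and $\xi^h=(\xi,-\Gamma_x(\xi,w))$, with $\Gamma_x$ complex bilinear. Hence
$$d\Phi(\xi^h)=A_w\xi+O(|w|^2),\qquad A_w\xi=\xi-\Gamma_x(\xi,w),$$
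and $A_w$ is complex linear. The first integrand in \eqref{dlambda} is thus the product of $\rho_\ep$ with
$$(\dd\lambda)_{\Phi(x,w)}(A_w\xi,JA_w\xi)+\sum_{a,b}r_{ab}(w)\,(\partial_a\lambda_b)(\Phi(x,w)),$$
where $r_{ab}$ is smooth and vanishes to second order at $w=0$. Since $|\nabla_w(r_{ab}\rho_\ep)|\leq C\ep^{1-2n}$, an integration by parts shows that the sum contributes $O(m_\ep(x))$.

Near $K$ we have $\dd\lambda\geq\gamma-\alpha$, and the right-hand side is continuous. So the remaining term contributes at least $(\gamma-\alpha)_x(\xi,J\xi)-o(1)$, uniformly in $x$. This proves ii) with $e_\ep=Cm_\ep+o(1)$.
\end{proof}

\noindent Fatou's lemma now gives the following

\begin{cor}\label{pairing}
Let $S$ and $\gamma$ be as above, and let $T$ be a positive cycle. If $\nu(S,x)=0$ for $\|T\|$-almost every $x$, then $\{S\}\cdot T\geq\langle T,\gamma\rangle$.
\end{cor}

\section{Extension of strong KT metrics}\label{sec:ext}
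All our metrics will be produced by the next proposition. We denote by ${\mathcal H}^k$ the $k$-dimensional Hausdorff measure.

\begin{prop}\label{glue}
Let $S$ be a positive pluriclosed $(1,1)$-current on $M$, which is smooth and positive definite outside a compact set $K$. Assume one of the following:
\begin{enumerate}
\item[i)] $K$ is analytic and $\{S\}\cdot T>0$ for every non-zero positive cycle $T$ supported in $K$;
\item[ii)] ${\mathcal H}^2(K)=0$.
\end{enumerate}
Then for every neighbourhood $U$ of $K$ there is a strong KT metric in $\{S\}$ which equals $S$ outside a compact subset of $U$.
\end{prop}

\begin{proof}
We may take $U$ relatively compact. Let $\alpha$ and $S_\ep$ be given by Theorem \ref{reg}; here $\alpha$ is smooth on $M$. We look for a smooth $1$-form $\beta$ with compact support in $U$ such that $\alpha+\dd\beta>0$ on $\overline U$.

Suppose that there is none. The Hahn--Banach theorem gives a positive current $T\neq0$ of bi-dimension $(1,1)$, supported in $\overline U$ and closed in $U$, with $\langle T,\alpha\rangle\leq0$. Write $T=T_1+T_2$, with $T_1={\bf 1}_KT$. In case i), $T_1$ is a positive cycle by the Skoda--El Mir theorem \cite[III.2]{De4}, so $\langle T_1,\alpha\rangle>0$ unless $T_1=0$. In case ii), $T_1=0$, because $\|T\|(B(x,r))\leq Cr^2$ near $K$.

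In both cases $T_2$ is closed in $U$, so $\langle T_2,\alpha\rangle=\langle T_2,S_\ep\rangle$. The forms $S_\ep$ are uniformly bounded below on $\overline U$ and tend to $S$ outside $K$. By Fatou's lemma,
$$\langle T_2,\alpha\rangle\geq\int_{\overline U\setminus K}S\wedge T_2,$$
which is positive unless $T_2=0$. Thus $\langle T,\alpha\rangle>0$, a contradiction.
\end{proof}

Let now $Z$ be a compact analytic set of codimension at least two, and let $F$ be a strong KT metric on $M\setminus Z$. By (B) and the support theorem for closed positive currents,
$$dd^cF^0=-\sum_jc_j[Z_j],\qquad c_j\geq0,$$
where the $Z_j$ are the components of $Z$ of codimension two.

\begin{theorem}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[a)] for every neighbourhood $U$ of $Z$ there is a strong KT metric on $M$ which equals $F$ outside a compact subset of $U$;
\item[b)] all the $c_j$ vanish, and $\{F^0\}\cdot T>0$ for every non-zero positive cycle $T$ supported in $Z$.
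\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{glue}, b) implies a). Assume a). Let $U_0$ be a neighbourhood of $Z$ which deformation retracts onto $Z$. Since $\dim Z\leq n-2$, there is an $(n-1)$-complete neighbourhood $U\subset U_0$ of $Z$ \cite{De1}. Let $\hat F$ be given by a) for this $U$, and put $R=\hat F-F^0$.

The current $R$ has compact support and $dd^cR=\sum c_j[Z_j]$. So this cycle vanishes in $H_{2n-4}(U_0,\R)=H_{2n-4}(Z,\R)$. The $[Z_j]$ form a basis of this space, hence all $c_j=0$.

Now $\partial R$ is $\overline\partial$-closed. By the Andreotti--Grauert theorem \cite{AG} and Serre duality, $H^1_c(U,\Omega^2)=0$. Hence $\partial R=-\overline\partial\sigma$ for a $(2,0)$-current $\sigma$ with compact support in $U$. The form $\partial\sigma$ is holomorphic with compact support, so it is zero. Thus $R+\sigma+\overline\sigma$ is closed. It is exact with compact support, because $H^2_c(U_0,\R)=H_{2n-2}(Z,\R)=0$. Taking $(1,1)$-parts we obtain $\{F^0\}=\{\hat F\}$, and b) follows.
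\end{proof}

\begin{rem}\label{explicit}
The condition on the $c_j$ is void in codimension at least three. If $Z$ is a curve, the second condition in b) says that $\{F^0\}\cdot C>0$ for each component $C$. If $Z$ is a submanifold, the positive cycles supported in $Z$ are currents on $Z$. By the Hahn--Banach theorem, the condition then says that $\{F^0\}|_Z$ contains a strong KT metric on $Z$.
\end{rem}

\noindent For sets of zero area no condition is needed.

\begin{theorem}\label{area}
Let $n\geq3$, and let $K\subset M$ be a compact set with ${\mathcal H}^2(K)=0$. Every strong KT metric $F$ on $M\setminus K$ coincides, outside any given neighbourhood of $K$, with a strong KT metric on $M$.
\end{theorem}

\begin{proof}
By Proposition \ref{glue}, it suffices to show that $F^0$ exists and is pluriclosed. The set $K$ is totally disconnected, so we may assume that $M$ is open in $\C^n$.

Let $q:\C^n\to\C^{n-2}$ be a linear surjection. Then $q(K)$ has measure zero, so almost every fibre of $q$ misses $K$. On such a fibre, $\int F\wedge dd^c\phi=0$ for every test function $\phi$ on $M$. Take $\phi=|z|^2$ near $K$ and integrate over the fibres. We find that $F\wedge dd^c|z|^2\wedge q^*dV$ has finite mass near $K$. Summing over the coordinate projections, we see that $F^0$ exists.

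By Fubini's theorem, $\langle dd^cF^0,\phi\,q^*dV\rangle=0$ for all $\phi$ and $q$. The forms $q^*dV$ span the constant $(n-2,n-2)$-forms, hence $dd^cF^0=0$.
\end{proof}

\noindent As an application we obtain a converse to the blow-up theorem of \cite{FT}.

\begin{cor}\label{down}
Let $\pi:\tilde M\to M$ be the blow-up along a compact connected submanifold $Z$ of codimension at least two, and let $\tilde F$ be a strong KT metric on $\tilde M$. Then $M$ is strong KT in each of the following cases:
\begin{enumerate}
\item[i)] $\{\pi_*\tilde F\}|_Z$ contains a strong KT metric on $Z$;
\item[ii)] $Z$ is a curve whose conormal bundle is not ample.
\end{enumerate}
\end{cor}

\begin{proof}
Put $S=\pi_*\tilde F$. Case i) follows from Proposition \ref{glue} and Remark \ref{explicit}. In case ii), let $E$ be the exceptional divisor, which is projective, and let $\xi$ be the class of ${\mathcal O}_E(-E)$. By (C), $\pi^*S=\tilde F+c[E]$ for a constant $c$. By (D), the class $\pi^*(\{S\}|_Z)+c\,\xi$ is K\"ahler on $E$. Testing it on a line in a fibre gives $c>0$. If $\{S\}\cdot Z\leq0$, then $\xi$ is K\"ahler, that is, the conormal bundle is ample. So $\{S\}\cdot Z>0$, and i) applies.
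\end{proof}

\section{Strong KT resolutions of orbifolds}\label{sec:orb}
A complex orbifold $X$ is locally of the form $V/G$, with $V\subset\C^n$ a ball and $G\subset U(n)$ finite. We put no condition on the fixed points of $G$. A strong KT metric on $X$ is given in the charts by $G$-invariant strong KT metrics. Let $\Sigma$ be the set of points with non-trivial isotropy.

\begin{theorem}\label{orbifold}
Let $F$ be a strong KT metric on a complex orbifold $X$ with $\Sigma$ compact. Let $\pi:\tilde X\to X$ be any resolution obtained by finitely many blow-ups over $\Sigma$. For every neighbourhood $U$ of $\Sigma$, there is a strong KT metric on $\tilde X$ which equals $\pi^*F$ outside $\pi^{-1}(U)$.
\end{theorem}

\begin{proof}
Put $E=\pi^{-1}(\Sigma)$. Over a chart $V/G$, choose a manifold $V'$ with a proper modification $p:V'\to V$ and a compatible proper map $q:V'\to\pi^{-1}(V/G)$ of degree $|G|$. The current $|G|^{-1}q_*p^*F$ is positive and pluriclosed, and it has no mass on $E$. So these currents glue to the trivial extension $S$ of $\pi^*F$.

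Locally $S\leq C\,dd^cu$, where $u$ is the continuous plurisubharmonic function induced by $|z|^2$. Hence all the Lelong numbers of $S$ vanish.

Let $\omega_X$ be a Hermitian form on the complex space $X$, induced by local embeddings. It is smooth in the charts, so $F\geq c\,\omega_X$ near $\Sigma$ for some $c>0$. There is a $\pi$-ample divisor supported in $E$. Its line bundle has a curvature form $\theta$, with compact support in $\pi^{-1}(U)$, such that $c\,\pi^*\omega_X+\ep\theta>0$ near $E$ for all small $\ep>0$. For small $\ep$, the current $S+\ep\theta$ is positive definite outside $E$ and dominates a Hermitian form near $E$. By Corollary \ref{pairing}, it satisfies condition i) of Proposition \ref{glue}.
\end{proof}

\section{Strong KT resolutions of isolated singularities}\label{sec:iso}
We now come to the main result.

\begin{theorem}\label{main}
Let $X$ be a normal complex space of dimension $n\geq2$, let $A$ be a closed discrete set containing its singular points, and let $F$ be a strong KT metric on $X\setminus A$. If $n=2$, assume that the integral of $d^cF$ over the link of each point of $A$ is zero. Then for every neighbourhood $U$ of $A$ there are a resolution $\pi:\tilde X\to X$, biholomorphic over $X\setminus A$, and a strong KT metric on $\tilde X$ which equals $\pi^*F$ outside $\pi^{-1}(U)$.
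\end{theorem}

\noindent By Stokes' theorem, the assumption for $n=2$ is necessary. The statement is local, so we take $A=\{p\}$. The proof occupies the rest of this section.

\subsection{Models}
A {\em model} is a resolution $Y\to X$ obtained by blow-ups over $p$, such that the fibre $E=\bigcup E_i$ over $p$ is a divisor with simple normal crossings. The $E_i$ are projective. By Hironaka's theorem \cite{Hi}, any two models are dominated by a third. All divisors below have real coefficients and are supported in $E$.

Each model has an effective integral divisor $H_Y$ with support $E$ such that $-H_Y$ is relatively ample. So near $E$ there are a K\"ahler form $\omega_Y$ and a function $\psi_Y=\log|s_{H_Y}|$ with
$$dd^c\psi_Y=\omega_Y+[H_Y].$$

Let $\N(Y)$ be the space of families $b=(b_i)$, with $b_i\in H^{1,1}(E_i,\R)$, which agree on the intersections $E_i\cap E_j$. The Mayer--Vietoris spectral sequence of $E$ degenerates at the second page \cite{Del}. Hence every $b\in\N(Y)$ is represented by a closed real $2$-form near $E$. Divisors and Aeppli classes define elements of $\N(Y)$; for instance, $\omega_Y=-H_Y$ in $\N(Y)$. We call $b$ {\em ample} ({\em nef}) if all the $b_i$ are K\"ahler (nef).

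We omit pull-backs to higher models from the notation. Products of $n$ classes, one of which is a divisor, are defined by integration over that divisor. They are symmetric and satisfy the projection formula.

Let $\tau$ be a product of $n-2$ nef classes. Write $H_Y=\sum h_iE_i$ and $G=\sum x_ih_iE_i$. Then
\begin{equation}\label{zariski}
G^2\cdot\tau=-\sum_ix_i^2h_i\,E_i\cdot\omega_Y\cdot\tau-\sum_{i<j}(x_i-x_j)^2h_ih_j\,E_i\cdot E_j\cdot\tau\leq0 .
\end{equation}
The inequality is strict if $G\neq0$ and $\tau=\omega_Y^{n-2}$. Intersecting with the negative part of a divisor $N$, one gets the usual negativity lemma: if $-N$ is nef, then $N\geq0$.

\begin{lemma}\label{strict}
On every model $Y$, the trivial extension $S_Y$ of $F$ exists and is pluriclosed. Its class $s_Y\in\N(Y)$ satisfies $E_i\cdot s_Y\cdot\tau\geq0$ for every product $\tau$ of $n-2$ nef classes.
\end{lemma}

\begin{proof}
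Let $W=\{\psi_Y<t_0\}$, where $t_0\ll0$ is a regular value. The form $\Xi=d^cF\wedge\omega_Y^{n-2}$ is closed outside $E$, and $\int_{\partial W}\Xi=0$. For $n=2$ this is the hypothesis. For $n\geq3$ it holds because $\omega_Y$ is exact outside $E$.

Let $g$ be smooth, convex and increasing, constant near $-\infty$, with $g(t)=t$ for $t\geq-R$. Put $v=g(\psi_Y)$. We have $dF\wedge d^cv\wedge\omega_Y^{n-2}=\pm dv\wedge\Xi$, and the integral of this form over $W$ is zero. By Stokes' theorem,
$$\int_{\{-R<\psi_Y<t_0\}}F\wedge\omega_Y^{n-1}\leq\int_WF\wedge dd^cv\wedge\omega_Y^{n-2}=\int_{\partial W}F\wedge d^c\psi_Y\wedge\omega_Y^{n-2}.$$
Letting $R\to\infty$, we see that $S_Y$ exists. By (B), $-dd^cS_Y$ is positive. Its mass is $-\int_{\partial W}\Xi=0$, so it vanishes.

Since $S_Y$ has no mass on $E_i$, the density theorem \cite[2.10.19]{Fe} gives $\nu(S_Y,x)=0$ for ${\mathcal H}^{2n-2}$-almost every $x\in E_i$. Apply Corollary \ref{pairing} to the cycle given by a product of $n-2$ K\"ahler forms on $E_i$, and pass to the limit.
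\end{proof}

For a quasi-plurisubharmonic function $w$ and a prime divisor $\Gamma$ on some model, let $\nu(w,\Gamma)$ be the generic Lelong number of the pull-back of $w$ along $\Gamma$. Let $N(\Gamma)$ denote the coefficient of $\Gamma$ in a divisor $N$. We need Demailly's approximation theorem in the following form.

\begin{lemma}\label{demailly}
Let $\gamma$ be a smooth pluriclosed form near $E\subset Y$. Let $w$ be a quasi-plurisubharmonic function, locally bounded outside $E$, with $\gamma+dd^cw\geq0$. For every $\ep>0$ there is a divisor $N\geq0$ on a higher model such that $\{\gamma\}+\ep\omega_Y-N$ is nef and $N(\Gamma)\leq\nu(w,\Gamma)$ for all $\Gamma$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.7]{De2} there is $w'\geq w-O(1)$ with analytic singularities such that $\gamma+\ep\omega_Y+dd^cw'\geq0$ near $E$. (The proof given there patches local functions over a finite cover, so it applies on a relatively compact open set.) On a suitable model, $w'=\log|s_N|+O(1)$. The current $\gamma+\ep\omega_Y+dd^cw'-[N]$ is positive and pluriclosed, and its Lelong numbers vanish. Its class is nef by Corollary \ref{pairing} and (D).
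\end{proof}

\subsection{Almost closed representatives}
A class in $\N(Y)$ need not be represented by a closed $(1,1)$-form near $E$. The next lemma is a substitute.

\begin{lemma}\label{forms}
Let $c\in\N(Y)$ and $t,\ep>0$. Let $\theta_i\in c_i$ be closed $(1,1)$-forms on $E_i$, and let $\hat\theta_i$ be real $(1,1)$-forms near $E$ which extend them. Then near $E$ there are a K\"ahler form $\eta$ of class $t\omega_Y$, a closed real $2$-form $\Theta$ of class $c$ and a partition of unity $(\chi_i)$ such that
$$\Big|\Theta-\sum\chi_i\hat\theta_i\Big|_\eta\leq\ep,\qquad\Theta^{1,1}|_{E_i}\geq\theta_i+dd^cg_i-\ep\,\eta|_{E_i}$$
for some smooth functions $g_i$ on $E_i$.
\end{lemma}

\begin{proof}
Let $s_i$ be the canonical section of ${\mathcal O}(E_i)$, with a metric so small that $\ell_i=-\log(|s_i|^2+\varsigma)\geq1$ for small $\varsigma>0$. Put $r_i=\log\ell_i$. Constants below do not depend on $\varsigma$. We have
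$$-dd^cr_i=\ell_i^{-1}dd^c\log(|s_i|^2+\varsigma)+dr_i\wedge d^cr_i .$$
The standard formula for the first term gives, for some $c_0>0$,
$$-dd^cr_i\geq c_0\big(dr_i\wedge d^cr_i+\ell_i^{-2}e^{\ell_i}\sqrt{-1}\,\nabla s_i\wedge\overline{\nabla s_i}\big)-C\omega_Y .$$
So for a small fixed $\delta>0$ the form $\eta=t\omega_Y-\delta\sum dd^cr_i$ satisfies $\eta\geq\frac t2\omega_Y$, and
$$|dr_i|_\eta+|dd^cr_i|_\eta\leq C,\qquad|s_i|+|\nabla s_i|_\eta\leq C\ell_ie^{-\ell_i/2}.$$
In particular, if a fixed smooth form $\rho$ restricts to zero on $\bigcap_{i\in I}E_i$, then
\begin{equation}\label{small}
|\rho|_\eta\leq C\sum_{i\in I}\ell_ie^{-\ell_i/2}.
\end{equation}

Let $g\geq0$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given a large $L$, choose $\varsigma$ so that $r_i>2L$ on $E_i$. Near $E$ set
$$\chi_i=\frac{g(r_i/L)}{\sum_jg(r_j/L)}.$$
Then $|d\chi_i|_\eta+|dd^c\chi_i|_\eta\leq C/L$, and $\ell_i\geq e^L$ on the support of $\chi_i$.

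Fix, independently of $L$, a closed form $\Theta_0$ of class $c$ and $1$-forms $\gamma_i$ such that $\rho_i=\Theta_0-d\gamma_i-\hat\theta_i$ restricts to zero on $E_i$. Put $\Theta=\Theta_0-d\sum\chi_i\gamma_i$. By \eqref{small},
$$\Theta-\sum\chi_i\hat\theta_i=\sum(\chi_i\rho_i-d\chi_i\wedge\gamma_i)$$
has $\eta$-norm $O(1/L)$.

By the $\partial\overline\partial$-lemma there are fixed functions $f_{ij}$, with $f_{ii}=0$, such that $\hat\theta_j-\hat\theta_i-dd^cf_{ij}$ restricts to zero on $E_i\cap E_j$. Put $g_i=\sum_j\chi_jf_{ij}$. By \eqref{small} and the bounds on the $\chi_j$, the form $\sum_j\chi_j\hat\theta_j-\theta_i-dd^cg_i$ has $\eta$-norm $O(1/L)$ on $E_i$. It remains to take $L$ large.
\end{proof}

\subsection{A Monge--Amp\`ere estimate}
From now on we fix a model $Y_0$ and consider only models which dominate it. We write $H$, $\omega$, $\psi$ for $H_{Y_0}$, $\omega_{Y_0}$, $\psi_{Y_0}$ and for their pull-backs.

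\begin{prop}\label{gain}
Let $b\in\N(Y)$ be ample, and let $H\cdot b^j\cdot\omega^{n-1-j}\leq B$ for $0\leq j\leq n-1$. For every $\kappa\in(0,1]$ there is a divisor $\Delta\geq0$ on a higher model such that $b+\Delta$ is nef and
$$\Delta\cdot b^{n-1}\geq\frac\kappa4\,H\cdot b^{n-1}-n2^nB\kappa^2 .$$
\end{prop}

\begin{proof}
{\em Step 1: the setting.} Choose $t>0$ such that $b-t\omega_Y$ is ample. Apply Lemma \ref{forms} to this class, with $\theta_i$ K\"ahler and $\hat\theta_i\geq0$. We obtain a closed form
$$\tP=\Theta+\eta=P+\sigma+\overline\sigma$$
of class $b$, where $P>0$ has type $(1,1)$, $\sigma$ has type $(2,0)$, and $|\sigma|_P\leq\ep_n$. Here $\ep_n$ is a small constant depending only on $n$. Write $P_v=P+dd^cv$ and $\tP_v=\tP+dd^cv$. Let $Q$ be the $(n-1,n-1)$-part of $\tP^{n-1}$.

We use the following observation repeatedly. Take $n$ semipositive $(1,1)$-forms, add $\sigma+\overline\sigma$ to some of them, and multiply. The result is a sum of non-negative terms, each being the product of some $\sigma^k\wedge\overline\sigma^k$ with $n-2k$ of the given forms. In particular $Q\geq P^{n-1}$ and $P_v\wedge Q\leq\tP_v\wedge\tP^{n-1}$.

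Put $A=2^nB$ and $m=nA\kappa^2/2$. Add a large constant to $\psi$, so that $W=\{\psi<0\}$ is a small neighbourhood of $E$ with smooth boundary and
$$\int_WP^n\leq m,\qquad\int_W(\tP+\kappa\omega)^{n-1}\wedge\omega\leq\kappa B .$$
Let $v$ be smooth on $\overline W$ and equal to $\kappa\psi$ near $\partial W$. Then $dd^cv-\kappa\omega$ is cohomologous to $\kappa[H]$ with compact supports. Hence
\begin{equation}\label{mixed}
\int_W\tP_v^{n-1}\wedge\omega\leq\kappa B+\kappa\sum_{j=0}^{n-2}H\cdot b^j\cdot(b+\kappa\omega)^{n-2-j}\cdot\omega\leq A\kappa .
\end{equation}

Let $\mathcal K$ be the set of quasi-plurisubharmonic functions $w$ on $W$ such that
$$P_w\geq0,\qquad\kappa\psi\leq w\leq0,\qquad\int_WP_w\wedge Q\leq4m .$$
It is convex and compact in $L^1(W)$. We claim that some $w\in\mathcal K$ satisfies $P_w\geq\frac\kappa2\omega$. It is enough to have this on $W\setminus E$. Let $\Omega\geq0$ be a smooth $(n-1,n-1)$-form with compact support in $W\setminus E$, and assume that $h=\omega\wedge\Omega$ has integral $1$. By the Hahn--Banach theorem, it suffices to find for each such $\Omega$ a function $w\in\mathcal K$ with $\int P_w\wedge\Omega\geq\kappa/2$.

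{\em Step 2: the Dirichlet problem.} Consider
$$P_u^n=P^n+mh,\qquad P_u>0\ \text{ on }\overline W,\qquad u=0\ \text{ on }\partial W .$$
The function $e^{2\psi}$ is smooth, plurisubharmonic, and strictly plurisubharmonic outside $E$. So $C(e^{2\psi}-1)$ is a subsolution for large $C$. By Guan and Li \cite[Theorem 1.1]{GL}, on a compact Hermitian manifold with boundary the existence of a smooth subsolution gives a smooth solution $u$. Since $dd^cu\wedge\sum_jP_u^j\wedge P^{n-1-j}\geq0$, the maximum principle gives $u\leq0$.

Set $I_j=\int_W\tP_u^j\wedge\tP^{n-j}\geq0$. At the points of $\partial W$ we have $du=f\,d\psi$ with $f\geq0$. Therefore
$$I_{j+1}-I_j=\int_{\partial W}f\,d^c\psi\wedge\tP_u^j\wedge\tP^{n-1-j}\geq0 .$$
Moreover,
$$\sigma^k\wedge\overline\sigma^k\wedge P_u^{n-2k}\leq C_n\ep_n^{2k}\,\tP^{2k}\wedge\tP_u^{n-2k}.$$
If $\ep_n$ is small enough, it follows that $I_n\leq\int_WP_u^n+\frac12I_n$. Thus $I_1\leq I_n\leq4m$.

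{\em Step 3: proof of the claim.} Let $w=\max(u,\kappa\psi)$. A regularized maximum $v$ of $u$ and $\kappa\psi-\delta$, taken at a scale much smaller than $\delta$, equals $u$ near $\partial W$. Hence $\int_WP_v\wedge Q\leq I_1$. Letting $\delta\to0$, we obtain $w\in\mathcal K$.

Similarly, a regularized maximum of $u-\delta$ and $\kappa\psi$ equals $\kappa\psi$ near the set $\{u\leq\kappa\psi\}$, which contains $\partial W$. It equals $u-\delta$ on $\{u>\kappa\psi+2\delta\}$. Put $V=\{u>\kappa\psi\}$. Using \eqref{mixed} and letting $\delta\to0$, we get
$$\int_VP_u^{n-1}\wedge\omega\leq A\kappa,\qquad\int P_w\wedge\Omega\geq\int_VP_u\wedge\Omega+\kappa\int_{W\setminus V}h .$$
Let $q=nP_u^{n-1}\wedge\omega$. Outside $E$, the smallest eigenvalue of $P_u$ with respect to $\omega$ is at least $P_u^n/q\geq mh/q$. So
$$P_u\wedge\Omega\geq\frac{mh^2}q\geq\kappa h-\frac{\kappa^2}{4m}\,q .$$
Altogether, $\int P_w\wedge\Omega\geq\kappa-nA\kappa^3/(4m)=\kappa/2$. The claim is proved.

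{\em Step 4: the divisor.} Let $w$ be given by the claim. Since $P_w\geq\sum\nu(w,E_i)[E_i]$ and $\int_{E_i}Q=E_i\cdot b^{n-1}$, we have
$$\sum_i\nu(w,E_i)\,E_i\cdot b^{n-1}\leq4m .$$
Put $w_1=\frac12\max(w,\frac\kappa2\psi)$. Then $P-\frac\kappa4\omega+dd^cw_1\geq\frac12P\geq\ep\omega_Y$ near $E$, for some $\ep>0$. Apply Lemma \ref{demailly} to $w_1$ and $\gamma=P-\frac\kappa4\omega-\ep\omega_Y$. We obtain a divisor $N$ such that $b-\frac\kappa4\omega-N$ is nef, $N\leq\frac\kappa4H$ and $N\cdot b^{n-1}\leq2m$. Take $\Delta=\frac\kappa4H-N$.
\end{proof}

\subsection{Comparison of the singularities}
Fix $k_0>0$ so large that the class $a=s_{Y_0}+k_0H$ has $-a$ nef. By the negativity lemma, $N\geq0$ whenever $a-N$ is nef. By (C) and Lemma \ref{strict}, the pull-back of $S_{Y_0}+k_0[H]$ to a model $Y$ has the form $S_Y+[D_Y]$ with $D_Y\geq0$. Thus
$$a=s_Y+D_Y .$$
By the uniqueness in (C), the coefficient $D(\Gamma)$ of a prime divisor $\Gamma$ in $D_Y$ does not depend on $Y$.

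\begin{prop}\label{compare}
For every prime divisor $\Gamma$ on a model,
$$\inf\{N(\Gamma)\ |\ N\text{ is a divisor on a model and }a-N\text{ is ample}\}\leq D(\Gamma).$$
\end{prop}

\begin{proof}
Choose $k$ such that $b_0=a-kH$ is ample on $Y_0$. Let $\mathcal G$ be the set of divisors $G$, on any model, such that all the coefficients of $G$ are positive and $b=b_0+G$ is ample. It contains the small positive multiples of $H$. For $G\in\mathcal G$ put $N=kH-G$. Then $b=a-N$ and $0\leq N\leq kH$.

If $\tau$ is a product of $n-2$ nef classes, then
$$H\cdot b\cdot\tau=H\cdot b_0\cdot\tau-G\cdot\omega\cdot\tau\leq H\cdot b_0\cdot\tau .$$
So all the products of $H$ with $n-1$ factors among $b$, $b_0$, $\omega$ are bounded by a constant $B$ independent of $G$. In particular,
$${\mathcal E}(G)=\sum_{j=0}^{n-1}G\cdot b^j\cdot b_0^{n-1-j}$$
has a finite supremum ${\mathcal E}^*$ on $\mathcal G$.

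Let $\Delta$ be given by Proposition \ref{gain}, on a model $Y'$. Then $G+\Delta-\ep H_{Y'}\in\mathcal G$ for small $\ep>0$. Hence
$${\mathcal E}^*-{\mathcal E}(G)\geq{\mathcal E}(G+\Delta)-{\mathcal E}(G)=\sum_{j=0}^{n-1}\Delta\cdot(b+\Delta)^j\cdot b^{n-1-j}\geq\frac\kappa4H\cdot b^{n-1}-n2^nB\kappa^2 .$$
Since $\kappa$ is arbitrary, $H\cdot b^{n-1}\to0$ along any sequence which maximizes $\mathcal E$.

Now fix $\delta>0$ and a model $Y_1$ containing $\Gamma$. Put $H_1=H_{Y_1}$ and $\omega_1=\omega_{Y_1}$. On a model $Y$ which dominates $Y_1$ and the model of $G$, write
$$N-D_Y-\delta H_1=G_+-G_-,$$
with $G_\pm$ effective and without common components. Then $G_+\leq kH$ and
$$b=s_Y+\delta\omega_1-G_++G_- .$$
By Lemma \ref{strict} and \eqref{zariski}, we have $G_+\cdot b\cdot\tau\geq\delta\,G_+\cdot\omega_1\cdot\tau$ for every product $\tau$ of $n-2$ nef classes. Applying this $n-1$ times, we find
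$$k\,H\cdot b^{n-1}\geq G_+\cdot b^{n-1}\geq\delta^{n-1}G_+\cdot\omega_1^{n-1}\geq\delta^{n-1}G_+(\Gamma)\int_\Gamma\omega_1^{n-1}.$$
So $G_+(\Gamma)\to0$ along a maximizing sequence, and the infimum is at most $D(\Gamma)+\delta H_1(\Gamma)$. Let $\delta\to0$.
\end{proof}

\noindent It remains to replace these infinitely many divisors $N$ by a single one.

\begin{proof}[Proof of Theorem \ref{main}]
On a model $Y$, let $\chi$ be a cut-off function equal to $1$ near $E$, with small support over $U$. Put $\omega_Y'=dd^c(\chi\psi_Y)-[H_Y]$. This is a smooth closed form with compact support, equal to $\omega_Y$ near $E$. Fix $\delta>0$ such that $F+2\delta\omega'_{Y_0}>0$ outside $E$.

Apply Lemma \ref{forms} on $Y_0$, with $c=a$, $t=\delta$ and $\ep=1$. The form $\theta=\Theta^{1,1}+\eta$ is pluriclosed, its class is $a+\delta\omega$, and its restriction to each $E_i$ dominates a closed form in $a_i$.

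Let $N$ be a divisor on a model $Y$ such that $a-N$ is ample. Let $E'_j$ be the exceptional components of $Y$, with canonical sections $s_j$, and put $\theta_N=[N]-dd^c\log|s_N|$. Each $E'_j$ maps into some $E_i$. By the $\partial\overline\partial$-lemma on $E'_j$, there is a smooth function $u_j$ such that $\theta-\theta_N+dd^cu_j>0$ on $E'_j$. After extending $u_j$ and adding $C|s_j|^2$, the same holds on a tube $\{|s_j|\leq r\}$.

Let $u$ be a regularized maximum of the functions
$$u_j+\ep\sum_{l\neq j}\log(|s_l|^2+\varsigma),$$
each taken on its own tube, where first $\ep$ and then $\varsigma$ are small. At a point of $E'_l$ with $|s_j|=r$, the $l$-th function exceeds the $j$-th by $\ep\log(1/\varsigma)-O(1)$. So $u$ is smooth near $\bigcup E'_j$, and $\theta-\theta_N+dd^cu>0$ there. Since $N\geq0$, the function $\varphi_N=u+\log|s_N|$ descends to a quasi-plurisubharmonic function near $E\subset Y_0$. It satisfies $\theta+dd^c\varphi_N\geq0$ and $\nu(\varphi_N,\Gamma)=N(\Gamma)$ for all $\Gamma$.

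Fix a neighbourhood $W=\{\psi<0\}$ of $E$ in $Y_0$, after adding a constant to $\psi$, and a number $k'>0$ with $\theta+k'\omega\geq0$ on $W$. For large $C$, the function $\max(\varphi_N-C,k'\psi)$ extends by $k'\psi$ to a non-positive function on $W$. Let $\varphi$ be the upper envelope of all the non-positive quasi-plurisubharmonic functions $v$ on $W$ with $\theta+dd^cv\geq0$. Then $\varphi\geq k'\psi$, and $\nu(\varphi,\Gamma)\leq N(\Gamma)$ for all $N$ as above. By Proposition \ref{compare},
$$\nu(\varphi,\Gamma)\leq D(\Gamma)\quad\text{for every }\Gamma .$$

Lemma \ref{demailly} now gives a model $Y$ and a divisor $N\leq D_Y$ such that $a+2\delta\omega-N$ is nef. For small $\delta'>0$, the current
$$S=S_Y+[D_Y-N]+2\delta\omega'_{Y_0}+\delta'\omega'_Y$$
is positive and pluriclosed. It is smooth and positive definite outside $E$, and it equals $F$ outside the preimage of $U$. Its class in $\N(Y)$ is $a+2\delta\omega-N+\delta'\omega_Y$, which is ample.

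By the Skoda--El Mir theorem, a positive cycle supported in $E$ is a sum of positive cycles on the components of $E$. So $S$ satisfies condition i) of Proposition \ref{glue}, which gives the required metric on $\tilde X=Y$.
\end{proof}

\section{Examples}\label{sec:ex}
We end by showing that the conditions in our statements are needed.

\begin{ex}
On $\C^2\setminus\{0\}$ let $F_0=|z|^{-2}dd^c|z|^2$. The function $|z|^{-2}$ is a multiple of the fundamental solution of the Laplacian. So $F_0$ is strong KT, and $\int_{S^3}d^cF_0\neq0$. By Stokes' theorem, no strong KT metric on a ball, or on a modification of it over $0$, agrees with $F_0$ near the boundary. Thus the obstruction of Theorem \ref{main} for $n=2$ occurs. The example also shows that the local statement \cite[Proposition 4.4]{FT} requires $n\geq3$.
\end{ex}

\begin{ex}
Let $M=(\C^3\setminus\{0\})/(z\sim2z)$ be a Hopf threefold. Put $z'=(z_1,z_2)$, and let $Z$ be the elliptic curve $\{z'=0\}$. The form
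$$F=2|z'|^{-2}dd^c|z'|^2+dd^c\log|z|^2-dd^c\log|z'|^2$$
is pluriclosed on $M\setminus Z$. It dominates $|z'|^{-2}dd^c|z'|^2+dd^c\log|z|^2$, which is positive definite. So $M\setminus Z$ is strong KT.

On the other hand, the non-zero positive form $(dd^c\log|z|^2)^2$ is a multiple of $dd^c(d\log|z|^2\wedge d^c\log|z|^2)$, so it is $dd^c$-exact on $M$. Its pull-back to any modification of $M$ is again positive, non-zero and $dd^c$-exact. Hence no modification of $M$ is strong KT, and Theorem \ref{main} does not extend to curves in threefolds.
\end{ex}

\begin{ex}
Let $M$ be a small resolution of a quintic threefold with a single node, and let $Z$ be the exceptional curve. The quintic is factorial \cite{Che}, so the Moishezon manifold $M$ is not projective. By \cite{Ch1} it is not strong KT. However, $M\setminus Z$ is K\"ahler and the blow-up of $M$ along $Z$ is projective. The push-forward of a K\"ahler form from this blow-up is closed, so in this case only the positivity condition of Theorem \ref{criterion} fails.

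Thus ``zero area'' cannot be replaced by ``finite area'' in Theorem \ref{area}. The conormal bundle of $Z$ is ${\mathcal O}(1)^{\oplus2}$, so the hypothesis in case ii) of Corollary \ref{down} cannot be dropped either.
\end{ex}

\end{document}
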